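# A short proof of the stability of the isodiametric inequality in spaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky and Sagmeister proved that a set of given diameter and almost maximal volume in Euclidean, hyperbolic or spherical space is close to a ball. We give a short proof. An explicit radial map turns the diameter bound into a Euclidean polarity relation. The classical Blaschke–Santaló inequality then gives the isodiametric inequality with a remainder term, and stability follows by integrating the remainder over one cap. The exponent improves from $2/(3n+2)$ to $2/(n+3)$, and the constants no longer depend on the dimension.

## 1. Introduction

Let $M$ be $\mathbb R^n$, $H^n$ or $S^n$, where $n\ge2$, with distance $d$ and volume $V$. Write $B(c,s)$ for the closed ball with centre $c$ and radius $s$ (empty if $s<0$), and $v(s)$ for its volume. Throughout,
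$$D=2r>0,\qquad\text{and } D<\pi/2 \text{ if } M=S^n .$$

### Previous results

The isodiametric inequality says that a set of diameter at most $D$ has volume at most $v(r)$. It is due to Bieberbach and Urysohn in $\mathbb R^n$, and to Schmidt [10] in $H^n$ and $S^n$. To my knowledge, the best stability theorem covering all three spaces is the following.

**Theorem A** (Böröczky–Sagmeister [1, Theorem 1.3]). *Let $X\subset M$ be measurable, with $\operatorname{diam}X\le D$ and $V(X)\ge(1-\varepsilon)v(r)$, where $0\le\varepsilon<\varepsilon_M(D)$. Then $V(\operatorname{conv}X\setminus X)\le\varepsilon v(r)$, and for some $c\in M$,*
$$B\big(c,r-\gamma\varepsilon^{2/(3n+2)}\big)\subset\operatorname{conv}X\subset B\big(c,r+\gamma\varepsilon^{2/(3n+2)}\big).$$
*Here $\varepsilon_M(D)\in(0,1)$ is explicit. One can take $\gamma=e^{21}nD$ in $\mathbb R^n$, in $S^n$, and in $H^n$ for $D\le2$, and $\gamma=ne^{7D+8}$ in $H^n$ for $D\ge1$.*

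If $\varepsilon=0$ and $X$ is not closed, the inner ball must be read as open, as the example of an open ball $X$ shows. We use the same convention below.

The proof in [1] enlarges $X$ to a body of constant width and passes to a parallel body. It then estimates the volume gained by taking the convex hull of a two-point symmetrization. It uses both the isoperimetric and the isodiametric inequality in $M$.

More is known in $\mathbb R^n$. Using quantitative isoperimetric inequalities, Maggi, Ponsiglione and Pratelli [7] found the sharp rates for the circumradius, namely $\varepsilon^{2/(n+1)}$ when $n\ge4$. They also proved $V(X\triangle B(c,r))\le C(n)\sqrt\varepsilon\,v(r)$, where the exponent $1/2$ is sharp and $C(n)$ grows polynomially. This constant was reduced in [1, Theorem 10.1].

### What is new

Put $\operatorname{sn}s=s$, $\sinh s$, $\sin s$ in $\mathbb R^n$, $H^n$, $S^n$, respectively.

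**Theorem 1.** *Let $0\le\varepsilon<1$, and let $X\subset M$ be measurable, with $\operatorname{diam}X\le D$ and $V(X)\ge(1-\varepsilon)v(r)$. Put*
$$\eta=12\,\operatorname{sn}(D)\,\varepsilon^{2/(n+3)}.$$
*Then there is a point $c\in M$ such that*

* (a) $V(\operatorname{conv}X\setminus X)\le\varepsilon\,v(r)$;
* (b) $B(c,r-\eta)\subset\operatorname{conv}X\subset B(c,r+\eta)$;
* (c) $V(X\triangle B(c,r))\le8\sqrt\varepsilon\,v(r)$.

Parts (a) and (b) contain Theorem A, including its constants. Indeed, $\varepsilon^{2/(n+3)}\le\varepsilon^{2/(3n+2)}$. Moreover, $12\operatorname{sn}D\le24D$ in $\mathbb R^n$, in $S^n$, and in $H^n$ for $D\le2$, while $12\sinh D\le6e^D$ for all $D$.

Part (c) is a by-product. It extends the square-root estimate of [7] to all three spaces, with an absolute constant. The exponent in (b) is not claimed to be optimal.

The main contribution is the proof. Beyond elementary geometry, its only input is the classical Blaschke–Santaló inequality ([9]; see [8] or [5] for short proofs). Write $|\cdot|$ for Lebesgue measure and $\kappa_n$ for the volume of the Euclidean unit ball. If $P\subset\mathbb R^n$ is a convex body with centroid $z$, then
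$$|P|\,|(P-z)^\circ|\le\kappa_n^2,\qquad\text{where } A^\circ=\{p:\langle p,y\rangle\le1\text{ for all }y\in A\}.\tag{BS}$$
We use neither the equality case of (BS) nor any stability theorem. We do not need bodies of constant width, parallel bodies, symmetrization in $M$, or the isoperimetric inequality. The isodiametric inequality, in our range of $D$, is proved along the way.

The idea of applying (BS) to a suitably centred Euclidean image of a spherical body comes from Gao, Hug and Schneider [3]. They used the gnomonic projection to study spherical polar sets, and Hug and Reichenbacher [4] obtained a stability version of their result. The new ingredient here is the radial map of Section 3, which is adapted to the diameter.

## 2. Preliminaries

Let $\operatorname{cs}=\operatorname{sn}'$ and $\operatorname{tn}=\operatorname{sn}/\operatorname{cs}$. In all three spaces,
$$\operatorname{tn}'=\frac1{\operatorname{cs}^2},\qquad \operatorname{sn}2s=2\operatorname{sn}s\,\operatorname{cs}s,\qquad \operatorname{tn}\frac s2=\frac{\operatorname{sn}s}{1+\operatorname{cs}s}.$$

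Given a centre $c$, identify $T_cM$ with $\mathbb R^n$. Write $(s,u)$ for the point at distance $s$ from $c$ in the direction of the unit vector $u$. Then $dV=\operatorname{sn}^{n-1}(s)\,ds\,du$, where $du$ is surface measure on the unit sphere.

The *projective model* $(s,u)\mapsto\operatorname{tn}(s)\,u$ is a translation of $\mathbb R^n$, the Klein model of $H^n$, or the gnomonic projection of an open hemisphere. It maps geodesic segments to line segments, so the usual facts about convex sets carry over to $M$.

We use (BS) in the following form. It is a special case of the known extension of (BS) to non-convex sets [6, 5, 2]. The short deduction below follows the barycentre argument in [5].

**Lemma 2.** *Let $L\subset\mathbb R^n$ be compact, with $|L|>0$ and $\int_Lp\,dp=0$. If $\langle p,q\rangle\ge-1$ for all $p,q\in L$, then $|L|\le\kappa_n$.*

*Proof.* Let $z$ be the centroid of $P=\operatorname{conv}(-L)$. For $p\in L$ we have $\langle p,\cdot\rangle\le1$ on $P$. Since $z\in\operatorname{int}P$, this gives $\langle p,z\rangle<1$. Hence $p\mapsto p/(1-\langle p,z\rangle)$ maps $L$ injectively into $(P-z)^\circ$. Its Jacobian is
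$$(1-\langle p,z\rangle)^{-n-1}\ge1+(n+1)\langle p,z\rangle .$$
Integrating over $L$ gives $|(P-z)^\circ|\ge|L|$. Also $|P|\ge|L|$, so (BS) yields $|L|^2\le\kappa_n^2$. ∎

## 3. The isodiametric inequality with a remainder

Define a number $a>0$ and increasing functions $g,w$ on $[0,D]$ as follows.

| $M$ | $a$ | $g(s)$ | $w(s)$ |
|---|---|---|---|
| $\mathbb R^n$ | $1$ | $s$ | $s^n$ |
| $H^n$ | $1$ | $\sinh s$ | $\sinh^ns\,\cosh s$ |
| $S^n$ | $\cos D$ | $\tan s$ | $\tan^{na}s\,/\cos^{n+1}s$ |

In each case $w=g^{n(1+a)-1}g'/\operatorname{sn}^{n-1}$.

**Proposition 3.** *Let $K\subset M$ be compact and convex, with $V(K)>0$ and $\operatorname{diam}K\le D$. Then there is a point $c\in K$ such that, with $B=B(c,r)$,*
$$\int_{K\triangle B}\left|\frac{w(d(c,x))}{w(r)}-1\right|dV(x)\le V(B)-V(K).\tag{1}$$

*Proof.* For $c\in K$ we have $K\subset B(c,D)$. Define $T:B(c,D)\to\mathbb R^n$ by
$$T(s,u)=\psi(s)\,u,\qquad\psi(s)=\left(\frac{g(s)}{g(r)}\right)^{1+a},$$
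and put $L=T(K)$. The map $T$ is continuous and injective, and it takes $B$ onto the unit ball. Its Jacobian with respect to $V$ is
$$\frac{\psi(s)^{n-1}\psi'(s)}{\operatorname{sn}^{n-1}s}=C\,w(s),\tag{2}$$
where $C>0$ is a constant. We show that $L$ satisfies the hypotheses of Lemma 2 for a suitable $c$.

**Step 1: for every $c\in K$, we have $\langle p,q\rangle\ge-1$ for all $p,q\in L$.**

Let $(s,u),(t,u')\in K$, and put $\xi=\langle u,u'\rangle$. The law of cosines and the diameter bound give
$$
\begin{aligned}
(s-t)^2+2st\,(1-\xi)&\le4r^2&&\text{in }\mathbb R^n,\\
\cosh(s-t)+\sinh s\sinh t\,(1-\xi)&\le\cosh D=1+2\sinh^2r&&\text{in }H^n,\\
\cos s\cos t+\xi\sin s\sin t&\ge a\ge a\cos(s-t)&&\text{in }S^n.
\end{aligned}
$$
Each line implies
$$g(s)g(t)\,(a-\xi)\le(1+a)\,g(r)^2.$$
For the third line, divide by $\cos s\cos t$ and use $1-a=(1+a)\tan^2r$.

Put $m=g(s)g(t)/g(r)^2$, so that $-m\xi\le1+a-am$. Then
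$$-\langle T(s,u),T(t,u')\rangle=-m^{1+a}\xi\le(1+a)m^a-am^{1+a}\le1,$$
because $(1+a)m^a-am^{1+a}$ attains its maximum on $[0,\infty)$ at $m=1$.

**Step 2: for some $c\in K$, we have $\int_Lp\,dp=0$.**

Let $G(s)=\int_0^s\psi(t)w(t)\,dt$. Choose $c$ to minimize the continuous function
$$F(y)=\int_KG(d(y,x))\,dV(x)$$
over $y\in K$. By (2),
$$b:=\int_Lp\,dp=C\int_KG'(s)\,u\,dV .$$

Take a nonzero $q\in L$, and let $u_0$ be its direction. By convexity, the point $c_t=(t,u_0)$ lies in $K$ for small $t\ge0$. For $x=(s,u)\ne c$, the derivative of $d(c_t,x)$ at $t=0$ is $-\langle u,u_0\rangle$. Since $G$ is $C^1$ on $[0,D]$, dominated convergence gives
$$0\le\frac{d}{dt}F(c_t)\Big|_{t=0^+}=-\frac{\langle b,u_0\rangle}{C}.$$
Thus $\langle b,q\rangle\le0$ for all $q\in L$. Integrating over $q\in L$ gives $\langle b,b\rangle\le0$, so $b=0$.

**Step 3: conclusion.**

Lemma 2 gives $|T(K)|\le\kappa_n=|T(B)|$. By (2), this says
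$$\int_Kw(s)\,dV\le\int_Bw(s)\,dV.$$
The function $f=w(s)/w(r)-1$ is nonpositive on $B$ and nonnegative on $K\setminus B$. Hence
$$\int_{K\triangle B}|f|\,dV=\int_Kf\,dV-\int_Bf\,dV\le V(B)-V(K).\qquad∎$$

To apply (1), we need a lower bound for its integrand inside $B$.

**Lemma 4.** *For $0<s\le r$,*
$$\frac{w(r)}{w(s)}\ge1+\frac{n(r-s)}{4r},\qquad\text{and hence}\qquad1-\frac{w(s)}{w(r)}\ge\frac{r-s}{3r}.$$

*Proof.* We claim that $(\log w)'(s)\ge ns/(2r^2)$ on $(0,r]$. In $\mathbb R^n$ and $H^n$ this follows from $(\log w)'(s)\ge n/s$. In $S^n$, since $a>0$ and $a=\cos2r\ge1-2r^2$,
$$(\log w)'(s)=\frac{na}{\sin s\cos s}+(n+1)\tan s\ge n\Big(\frac as+s\Big)\ge\frac{ns}{2r^2}(a+2r^2)\ge\frac{ns}{2r^2}.$$
Integration gives
$$\log\frac{w(r)}{w(s)}\ge\frac{n(r^2-s^2)}{4r^2}\ge\frac{n(r-s)}{4r},$$
which implies the first inequality. As $n\ge2$, we get $w(s)/w(r)\le2r/(3r-s)$, which implies the second. ∎

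## 4. Proof of Theorem 1(a) and (b)

Let $K$ be the closure of $\operatorname{conv}X$, so that $\operatorname{int}K\subset\operatorname{conv}X\subset K$. Balls of radius $D$ are convex, so $K\subset B(x,D)$ for every $x\in X$. For $y\in K$ it follows that $X\subset B(y,D)$, and hence $K\subset B(y,D)$. Thus $\operatorname{diam}K\le D$.

Take $c$ and $B$ from Proposition 3. By (1), $V(K)\le v(r)$. Therefore $V(K\setminus X)\le\varepsilon v(r)$, which proves (a). Inequality (1) also gives
$$\int_{B\setminus K}\Big(1-\frac{w(s)}{w(r)}\Big)dV\le\varepsilon\,v(r).\tag{3}$$

**The inner ball controls the outer ball.** Let $\rho=d(c,\partial K)$, so that $B(c,\rho)\subset K$. Any point $(s,u)\in K$ is at distance $s+\rho$ from the point $(\rho,-u)\in K$. (On the sphere, note that $s+\rho\le2D<\pi$.) Hence $s\le D-\rho$. With $h=r-\rho$, we obtain $0\le h\le r$ and
$$B(c,r-h)\subset K\subset B(c,r+h).\tag{4}$$
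Suppose that $h>0$. We show that $h<\eta$.

**$K$ misses a cap of $B$.** In the projective model, take a supporting hyperplane of $K$ at a boundary point nearest to $c$. Its outer unit normal $\nu$ satisfies
$$\operatorname{tn}(s)\,\langle u,\nu\rangle\le\operatorname{tn}\rho\qquad\text{for all }(s,u)\in K.$$
Fix $s\in[r-h/2,r]$, and put $\tau=\operatorname{tn}\rho/\operatorname{tn}s\in[0,1)$. Then $(s,u)\notin K$ whenever $\langle u,\nu\rangle>\tau$. These unit vectors $u$ project orthogonally onto an open $(n-1)$-dimensional ball of radius $\sqrt{1-\tau^2}$. So the area $A(s)$ of $\partial B(c,s)\setminus K$ satisfies
$$A(s)\ge\kappa_{n-1}\big((1-\tau^2)\operatorname{sn}^2s\big)^{(n-1)/2}.$$

In all three spaces, $\operatorname{cs}^2s\ge\frac12\operatorname{cs}^2t$ for $0\le t\le s$, and $\operatorname{tn}(r/2)\ge\frac13\operatorname{tn}r$. On the sphere both follow from $r<\pi/4$. Since $s-\rho\ge h/2$ and $s\ge r/2$,
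$$(1-\tau^2)\operatorname{sn}^2s\ \ge\ (1-\tau)\operatorname{sn}^2s=\operatorname{tn}s\int_\rho^s\frac{\operatorname{cs}^2s}{\operatorname{cs}^2t}\,dt\ \ge\ \frac{h\operatorname{tn}r}{12}=\lambda\operatorname{sn}^2r,$$
where $\lambda=h/(6\operatorname{sn}D)$. Therefore $A(s)\ge\kappa_{n-1}\lambda^{(n-1)/2}\operatorname{sn}^{n-1}r$.

**Integration over the cap.** By (3) and Lemma 4,
$$\varepsilon\,v(r)\ge\int_{r-h/2}^r\frac{r-s}{3r}\,A(s)\,ds\ge\frac{h^2}{24r}\,\kappa_{n-1}\lambda^{(n-1)/2}\operatorname{sn}^{n-1}r .$$
We have $v(r)\le n\kappa_n\,r\operatorname{sn}^{n-1}r$ and $\kappa_n\le2\kappa_{n-1}$. Also $r\le\operatorname{sn}D$, so $h/r\ge6\lambda$. Consequently,
$$\varepsilon\ge\frac{h^2}{48nr^2}\,\lambda^{(n-1)/2}\ge\frac3{4n}\,\lambda^{(n+3)/2}>\Big(\frac\lambda2\Big)^{(n+3)/2},$$
where the last step uses $2^{(n+3)/2}\ge2n$. This says exactly that $h<\eta$.

If $\varepsilon>0$, we therefore have $h<\eta$ whether or not $h=0$. Then (4) and $\operatorname{int}K\subset\operatorname{conv}X\subset K$ give (b). If $\varepsilon=0$, then $h=0$ and $K=B$. In this case $\operatorname{int}B\subset\operatorname{conv}X\subset B$, and $\operatorname{conv}X=B$ if $X$ is closed. ∎

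This completes the proof of Theorem A.

## 5. Supplement: proof of Theorem 1(c)

Keep $K$, $c$ and $B$ as in Section 4. Put $\phi(s)=1-v(s)/v(r)$. We claim that
$$1-\frac{w(s)}{w(r)}\ge\frac{\phi(s)}5\qquad(0<s\le r).\tag{5}$$

In $\mathbb R^n$, the ratio $w/v$ is constant. In $H^n$ it is increasing, because $\kappa_n\sinh^n(s)/v(s)$ is the mean of $\cosh d(c,\cdot)$ over $B(c,s)$. In both cases the left side of (5) is at least $\phi(s)$.

In $S^n$, the ratio $v(s)/s^n$ decreases, because $(\sin t)/t$ does. Hence $\phi(s)\le1-(s/r)^n\le n(r-s)/r$. Lemma 4 gives $w(r)/w(s)\ge1+\phi(s)/4$, and (5) follows since $0\le\phi(s)\le1$.

With respect to normalized volume on $B$, the function $\phi(d(c,\cdot))$ is uniformly distributed on $[0,1]$. Put $\mu=V(B\setminus K)/v(r)$. Then (3) and (5) give
$$5\varepsilon\ge\frac1{v(r)}\int_{B\setminus K}\phi(s)\,dV\ge\int_0^\mu t\,dt=\frac{\mu^2}2.$$
Since $V(K)\le V(B)$, we have $V(K\setminus B)\le V(B\setminus K)$. Therefore
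$$V(X\triangle B)\le V(K\setminus X)+2V(B\setminus K)\le\big(\varepsilon+2\sqrt{10\varepsilon}\big)\,v(r)\le8\sqrt\varepsilon\,v(r).\qquad∎$$
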